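\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{height}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Sign of the Chern Coefficient]{The Sign of the Chern Coefficient\\ without Superficial Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13D40; Secondary 13A30, 13H10, 13H15.}

\begin{abstract}
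Ghezzi, Hong and Vasconcelos proved that if a local domain is a
homomorphic image of a Cohen-Macaulay local ring but is not itself
Cohen-Macaulay, then $e_1(J)<0$ for every parameter ideal $J$. We give a
short proof, valid for all formally unmixed modules. It rests on unique
factorization in a polynomial ring and on the Artin--Rees lemma. It uses
no superficial elements, no induction on the dimension, no local
cohomology and no duality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring, let $M$ be a finitely generated
$R$-module of dimension $d>0$, and let $J$ be an ideal generated by a
system of parameters of $M$. Denoting length by $\lambda$, one has
\[
\lambda(M/J^{n+1}M)=\sum_{i=0}^d(-1)^i e_i(J,M)\binom{n+d-i}{d-i},
\qquad n\gg 0.
\]
The integer $e_1(J,M)$, written $e_1(J)$ when $M=R$, is the {\em Chern
coefficient}. It is zero for Cohen-Macaulay modules, and Vasconcelos
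\cite{V} raised the question of a converse. Our subject is the following
answer, the main result of Ghezzi, Hong and Vasconcelos
\cite[Theorem 3.3]{GHV}.

\medskip

\noindent{\bf Theorem.} {\em Suppose that $R$ is a local domain of
dimension at least two and a quotient of a Cohen-Macaulay local ring.
Then either $R$ is Cohen-Macaulay, or $e_1(J)<0$ for all parameter ideals
$J$ of $R$.}

\medskip

The theorem was extended to formally unmixed rings by Ghezzi, Goto, Hong,
Ozeki, Phuong and Vasconcelos \cite[Theorem 2.1]{G1}. They gave a second
proof in \cite{G2} and treated modules in \cite[Theorem 3.1]{G3}. These
are the shortest proofs we know of; another derivation is in \cite{CGT}.
The proofs in \cite{GHV,G1,G3} enlarge the residue field and proceed by
induction on $d$, cutting by a superficial element. Unmixedness is lost
in the cut and has to be recovered. This is done by a finiteness theorem
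of Goto and Nakamura \cite{GN}, or by an embedding into a Cohen-Macaulay
module, which \cite{G3} obtains from Cohen's structure theorem and
Gorenstein duality. To return from the hyperplane section, one then
proves that $H^1_\m(M)$ is finitely generated and applies Nakayama's
lemma.

\medskip

The proof given here needs none of these steps. It has three parts.

\medskip

(1) A composition series of $M/JM$ filters $\gr_J(M)$ by cyclic modules
over a polynomial ring in $d$ variables. The coefficient $e_1(J,M)$ is
negative exactly when one of them has codimension one.

\medskip

(2) If none has codimension one, unique factorization shows that the
part of $\gr_J(M)$ of codimension at least two lifts along all the maps
$M/J^{n+1}M\to M/J^nM$.

\medskip

(3) In the limit this gives a submodule of $\wh M$ of dimension at most
$d-2$, which is nonzero unless $M$ is Cohen-Macaulay.

\medskip

The argument occupies Section 3, and the theorem above is a case of
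Corollary~\ref{cor}. In Section 4 the same construction recovers the
known description of the modules with $e_1(J,M)=0$. There we also show
that the statement for universally catenary domains in
\cite[Theorem 4.4]{GHV} needs an additional hypothesis.

\medskip

Several ingredients come from earlier work. The inequality
$e_1(J,M)\le 0$, which falls out of (1), is due to Mandal, Singh and Verma
\cite{MSV}. The closest precedent for (1) and (2) that we know is
Kumashiro's \cite[Theorem 1.1]{Ku}, where a similar filtration and a
depth two argument are applied to a graded module that is assumed to be
unmixed. That hypothesis is not available in advance for $\gr_J(M)$, and
the passage to the limit is what replaces it. The module $L$ and the
sequence \eqref{seq} below are taken from Puthenpurakal \cite{Pu}. The
idea that an embedded component of codimension at least two in a special
fiber should spread to the total space is familiar from Hironaka's lemma
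and from Koll\'ar's work \cite{Ko}. No result of these papers is used in
the proof.

\section{Preliminaries}

We fix notation and recall some textbook facts, for which our references
are \cite{BH} and \cite{Mat}. Let $R$, $M$ and $J=(x_1,\ldots,x_d)$ be as
in the Introduction. Put $k=R/\m$ and
\[
P=R[X_1,\ldots,X_d],\qquad A=P/\m P=k[X_1,\ldots,X_d].
\]
Consider
\[
G=\gr_J(M)=\bigoplus_{n\ge0}J^nM/J^{n+1}M
\quad\subseteq\quad
L=\bigoplus_{n\ge0}M/J^{n+1}M.
\]
These are graded $P$-modules, with $X_j\colon L_n\to L_{n+1}$ given by
multiplication by $x_j$. The submodule $G$ is generated by $G_0=M/JM$.
The natural maps $L_n\to L_{n-1}$, where $L_{-1}=0$, give an exact
sequence of graded $P$-modules
\begin{equation}\label{seq}
0\lar G\lar L\lar L(-1)\lar 0.
\end{equation}
Since $M/JM$ has finite length, the $\m$-adic completion of $M$ is
$\wh M=\varprojlim L_n$, and $\wh M/J^{n+1}\wh M=L_n$.

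For a proper homogeneous ideal $\fb$ of $A$, set
\[
h_\fb(n)=\sum_{j=0}^n\dim_k(A/\fb)_j .
\]
For large $n$ this is a polynomial of degree $d-\height\fb$ with positive
leading coefficient. If $\fb=0$, it equals $\binom{n+d}{d}$ for every
$n\ge0$. Likewise, if $N\neq0$ is a finitely generated module with
$\lambda(N/JN)<\infty$, then $\lambda(N/J^{n+1}N)$ is eventually a
polynomial of degree $\dim N$.

\begin{lemma}\label{CM}
The module $M$ is Cohen-Macaulay if and only if there is an integer $r$
such that $\lambda(M/J^{n+1}M)=r\binom{n+d}{d}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Such an $r$ must be $\lambda(M/JM)$. The condition therefore says that
the natural surjection $(M/JM)[X_1,\ldots,X_d]\to G$ is bijective. This
holds if and only if $x_1,\ldots,x_d$ is an $M$-regular sequence
\cite[Theorems 16.2 and 16.3]{Mat}, that is, if and only if $M$ is
Cohen-Macaulay.
\end{proof}

We call $M$ {\em formally unmixed} if $\dim\wh R/\mathfrak{P}=d$ for all
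$\mathfrak{P}\in\Ass\wh M$. Equivalently, every nonzero
$\wh R$-submodule of $\wh M$ has dimension $d$. The next fact is standard
(see \cite[Theorem 2.1.15]{BH}), and we include its proof.

\begin{lemma}\label{unmixed}
Let $R$ be a quotient of a Cohen-Macaulay local ring. If $\dim R/\p=d$
for all $\p\in\Ass M$, then $M$ is formally unmixed.
\end{lemma}

\begin{proof}
By flatness, $\Ass\wh M$ is the union of the sets $\Ass(\wh R/\p\wh R)$
for $\p\in\Ass M$ \cite[Theorem 23.2]{Mat}. So we may assume that
$M=R=S/\mathfrak{q}$, with $S$ Cohen-Macaulay and $\mathfrak{q}$ prime.
After dividing $S$ by a maximal regular sequence in $\mathfrak{q}$, we
have $\mathfrak{q}\in\Ass S$ and $\dim S=d$. Thus $R$ embeds in $S$, and
$\wh R$ embeds in $\wh S$. Since $\wh S$ is Cohen-Macaulay, its nonzero
submodules all have dimension $d$.
\end{proof}

\section{Cohen-Macaulayness versus the sign of the Chern coefficient}

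Two lemmas precede the main result. The first reads the sign of
$e_1(J,M)$ from a filtration of $G$.

\begin{lemma}\label{filtration}
There are graded submodules $0=G^0\subset G^1\subset\cdots\subset
G^\ell=G$ and proper homogeneous ideals $\fa_i$ of $A$ such that
$G^i/G^{i-1}\simeq A/\fa_i$ as graded $P$-modules. Consequently
\begin{equation}\label{sum}
\lambda(M/J^{n+1}M)=\sum_{i=1}^{\ell}h_{\fa_i}(n)
\qquad\text{for all } n\ge0.
\end{equation}
Moreover $e_1(J,M)\le0$, with equality if and only if no $\fa_i$ has
height one.
\end{lemma}

\begin{proof}
Take a composition series $0=V_0\subset\cdots\subset V_\ell=G_0$ and put
$G^i=PV_i$. Then $G^i/G^{i-1}$ is generated by one nonzero element of
degree zero, and this element is killed by $\m$. This gives the ideals
$\fa_i$, and counting lengths gives \eqref{sum}.

The terms of \eqref{sum} with $\fa_i=0$ add up to a multiple of
$\binom{n+d}{d}$. The other terms have degree at most $d-1$. Hence
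$-e_1(J,M)/(d-1)!$ is the sum of the leading coefficients of those
$h_{\fa_i}$ for which $\height\fa_i=1$, and these coefficients are
positive.
\end{proof}

Given an ideal $\fa$ of $P$ and a $P$-module $E$, write $\Gamma(E)$ for
the submodule of elements of $E$ that are killed by a power of $\fa$. The
second lemma is an elementary form of the fact that a polynomial ring has
depth at least two along an ideal of height at least two.

\begin{lemma}\label{lifting}
Assume that $\height\fa A\ge2$. Let $K\subseteq E$ be $P$-modules, and
suppose that $K$ has a finite filtration in which each factor is either
killed by $\fa$ or isomorphic to $A$. Then $\Gamma(E)\to\Gamma(E/K)$ is
surjective.
\end{lemma}

\begin{proof}
Dividing out one step of the filtration at a time, we may assume that
there is a single factor. Let $v\in E$ satisfy $\fa^sv\subseteq K$. If
$\fa K=0$, then $\fa^{s+1}v=0$ and we are done.

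Otherwise identify $K$ with $A$, and write $\bar g$ for the image in $A$
of $g\in P$. Choose $f\in\fa^s$ with $\bar f\ne0$, and write the rational
function $(fv)/\bar f$ in lowest terms as $p/q$. For every $g\in\fa^s$ we
have $\bar f\cdot(gv)=\bar g\cdot(fv)$ in $A$, and therefore
\[
q\cdot(gv)=p\,\bar g .
\]
Since $p$ and $q$ are coprime, $q$ divides every element of $\fa^sA$.
This ideal has height at least two, so $q$ is a unit. Thus $u=p/q$ lies
in $K$, and $gv=gu$ for all $g\in\fa^s$. The element $v-u\in\Gamma(E)$
has the same image in $E/K$ as $v$.
\end{proof}

\begin{theorem}\label{main}
If $M$ is not Cohen-Macaulay and $e_1(J,M)\ge0$, then $\wh M$ has a
nonzero submodule of dimension at most $d-2$. In particular,
$e_1(J,M)<0$ whenever $M$ is formally unmixed and not Cohen-Macaulay.
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{filtration}, let
$\Lambda=\{i:\fa_i\ne0\}$. This set is nonempty by \eqref{sum} and
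Lemma~\ref{CM}. Since $e_1(J,M)\ge0$, we have $\height\fa_i\ge2$ for all
$i\in\Lambda$. Let $\fa\subset P$ be the preimage of
$\bigcap_{i\in\Lambda}\fa_i$. It is homogeneous, so $\Gamma$ takes graded
modules to graded modules. Lemma~\ref{lifting} applies with $K$ equal to
any of the $G^i$, and we use it twice.

First, it shows that the sequences
\[
0\lar\Gamma(G^{i-1})\lar\Gamma(G^i)\lar\Gamma(A/\fa_i)\lar0
\]
are exact. Here $\Gamma(A/\fa_i)$ is $A/\fa_i$ for $i\in\Lambda$ and is
zero otherwise. Hence
$\lambda(\Gamma(G)_n)=\sum_{i\in\Lambda}\dim_k(A/\fa_i)_n$.

Second, put $W=\Gamma(L)$, so that $W_n\subseteq M/J^{n+1}M$. Applied to
\eqref{seq}, the lemma gives exact sequences
\[
0\lar\Gamma(G)_n\lar W_n\lar W_{n-1}\lar0 .
\]
Adding up lengths, we obtain
\begin{equation}\label{W}
0<\lambda(W_n)=\sum_{i\in\Lambda}h_{\fa_i}(n)=O(n^{d-2}).
\end{equation}

Now let $N=\varprojlim W_n$, an $\wh R$-submodule of $\wh M$. The
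transition maps are surjective, so $N$ maps onto each $W_n$. Thus $N\ne0$
and $N/(N\cap J^{n+1}\wh M)\simeq W_n$. By the Artin--Rees lemma there is
a $c\ge0$ such that $N\cap J^{n+c+1}\wh M\subseteq J^{n+1}N$ for all
$n\ge0$. Therefore
\[
\lambda(N/J^{n+1}N)\le\lambda(W_{n+c})=O(n^{d-2}),
\]
which means that $\dim N\le d-2$.
\end{proof}

\begin{corollary}\label{cor}
Let $R$ be a quotient of a Cohen-Macaulay local ring, and suppose that
$\dim R/\p=d$ for all $\p\in\Ass M$. If $M$ is not Cohen-Macaulay, then
$e_1(J,M)<0$ for every parameter ideal $J$ of $M$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{unmixed} and Theorem~\ref{main}.
\end{proof}

Taking $M=R$ to be a domain gives the theorem in the Introduction. Taking
$M=R$ unmixed and equidimensional gives \cite[Corollary 3.7]{GHV}, as
well as the conjecture stated in that paper.

\section{Modules with vanishing Chern coefficient}

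The submodule $N$ just constructed is the only obstruction to the
Cohen-Macaulay property. This yields the following characterization, due
to the authors of \cite{G1,G3}.

\begin{proposition}\label{zero}
Let $d\ge2$. Then $e_1(J,M)=0$ if and only if $\wh M$ has a submodule
$N$, possibly zero, such that $\dim N\le d-2$ and $\wh M/N$ is
Cohen-Macaulay.
\end{proposition}

\begin{proof}
Suppose that $e_1(J,M)=0$. If $M$ is Cohen-Macaulay, take $N=0$.
Otherwise take $N$ from the proof of Theorem~\ref{main}, and set
$C=\wh M/N$. Then $\dim C=d$ and $C/J^{n+1}C=L_n/W_n$. By \eqref{sum} and
\eqref{W}, the latter module has length $(\ell-|\Lambda|)\binom{n+d}{d}$
for all $n\ge0$. So $C$ is Cohen-Macaulay by Lemma~\ref{CM}.

Conversely, given $N$, the module $C=\wh M/N$ has dimension $d$, and
\[
0\le\lambda(M/J^{n+1}M)-\lambda(C/J^{n+1}C)\le\lambda(N/J^{n+1}N)
=O(n^{d-2}).
\]
Hence $e_1(J,M)=e_1(J,C)$, which is zero by Lemma~\ref{CM}.
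\end{proof}

In \cite[Theorem 4.4]{GHV} the negativity of $e_1(J)$ is also asserted
for every universally catenary local domain that contains a field and is
not Cohen-Macaulay. By Theorem~\ref{main} this is true when the
completion has no embedded primes, since such a completion is
equidimensional \cite[Theorem 31.7]{Mat}. It is false in general, as the
following equidimensional variant of \cite[Remark 2.9]{G1} shows.

\begin{example}
Let $k$ be a field and let
\[
T=k[[x,y,z,w]]/(w^2,wy,wz).
\]
This ring has dimension $3$ and depth $1$, and its only minimal prime is
$wT$. By a theorem of Lech \cite{Le}, a complete Noetherian local ring of
positive depth that contains a field is the completion of a Noetherian
local domain. Choose such a domain $R$ with $\wh R=T$. It contains the
prime field of $k$, because an integer that is a unit in $T$ is a unit in
$R$. It is universally catenary, because its completion is
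equidimensional \cite[Theorem 31.6]{Mat}. It is not Cohen-Macaulay, since
$T$ is not.

On the other hand, $wT\simeq k[[x]]$ has dimension $1$, and
$T/wT=k[[x,y,z]]$ is Cohen-Macaulay. By Proposition~\ref{zero},
$e_1(J)=0$ for every parameter ideal $J$ of $R$.
\end{example}

\end{document}
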